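\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\hx}{\mathrm{HXPath}_=}
\newcommand{\HXP}{\mathsf{HXP}}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\da}{\mathsf{a}}
\newcommand{\eps}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\no}{\mathit{nom}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Nom}{\mathsf{Nom}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\go}[1]{\xrightarrow{#1}}

\title{A Short Completeness Proof for Hybrid XPath with Data}
\author{Claude}
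\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Areces and Fervari:
their axiomatic system for hybrid XPath with data, extended with any pure
axioms and existential saturation rules, is strongly complete for the
corresponding class of frames. First, we add all Henkin witnesses in one
pass. Then, we prove the Truth Lemma by plain structural induction, using
a hypothesis on paths that handles composition and data comparison
directly. The proof allows any number of modal and equality symbols, and
shows that three of the axioms are redundant. We finally show that the
duality between boxes and diamonds, used tacitly in the original proof,
has to be counted as part of the system.
\end{abstract}

\section{Henkin Models for Data Comparisons}

XPath with data tests can be viewed as a modal logic whose basic operator
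looks along two paths at once. The formula $\tup{\alpha=_e\beta}$ holds at
a node of a data graph if some $\alpha$-path and some $\beta$-path from that
node end in nodes that agree on the data field $e$. The logic $\hx$ adds
nominals, which name nodes, and paths $@_i$, which jump to named nodes.

Areces and Fervari~\cite{AF21} gave a Hilbert-style system $\HXP$ for this
logic. Their main theorem states that every extension of $\HXP$ by pure
axioms and existential saturation rules is strongly complete. The proof
extracts a model from a maximal consistent set $\Gamma$, and its hard part
is the Truth Lemma. There, the hypothesis on a path $\alpha$ is that it
connects the nodes named $i$ and $j$ exactly when
$@_i\tup{\alpha}j\in\Gamma$. This does not say how $\alpha$ behaves inside
a comparison. So comparisons are taken apart again, in a second induction
on a weighted size, with further case distinctions and derivations.

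\paragraph{Contribution.}
We use a different hypothesis. The nodes of our model are maximal
consistent sets $\Delta$, and we show that
\[
\tup{\alpha\gamma*\delta}\in\Delta
\quad\text{iff}\quad
\tup{\gamma*\delta}\in\Delta'
\text{ for some $\alpha$-successor $\Delta'$ of $\Delta$,}
\]
for every comparison $*$, \emph{every} tail $\gamma$, and every path
$\delta$ that starts with a jump. Since $\gamma$ is arbitrary, the
hypothesis is preserved by composition. Since $\delta$ is arbitrary too,
a comparison is evaluated by applying the hypothesis once to each side.
The gains over~\cite[Section~3]{AF21} are as follows:
\begin{itemize}
\item The Truth Lemma is one structural induction, which treats $=_e$ and
  $\neq_e$ together. The size function, the second induction, and the
  separate Existence Lemma and its corollary disappear.
\item The Extended Lindenbaum Lemma and the Rule Saturation Lemma, which
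  applies it infinitely often, are replaced by one list of witnesses and
  one use of the ordinary Lindenbaum Lemma.
\item Less of the calculus is needed. We derive five auxiliary
  principles, four of them immediate, and we never use the axioms
  \emph{comp-dist}, \emph{distinct} and \emph{subpath}.
\end{itemize}
We assume no result of~\cite{AF21} and no completeness theorem for modal or
hybrid logic.

One point about the statement needs care. The derivation of \emph{bridge}
in~\cite{AF21} treats boxes and diamonds as duals, but the axiom
$\tup{\da}\varphi\lra\neg[\da]\neg\varphi$ is not displayed there. We list
it with the axioms of classical modal logic. This reading is forced: we
prove that the theorem is false otherwise.

\paragraph{Related Work.}
To our knowledge, the proof in~\cite{AF21} is the only earlier proof of
this theorem. The sequent calculus of~\cite{ACDF25} obtains its
completeness from it, and~\cite{ACF25} proves completeness for a different,
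tableau calculus.

Several of our ingredients are known. The model made of the sets
$\{\varphi\mid @_i\varphi\in\Gamma\}$ is standard in hybrid
logic~\cite[Section~7.3]{BdRV01}, and existential saturation rules come
from~\cite{BtC06}. Adding witnessing implications before maximizing is the
familiar simplification of Henkin's proof~\cite{Hen49} due to
Hasenjaeger~\cite{Has53}. Our auxiliary principles are variants of ones
used in~\cite{AF21}, notably \emph{bridge} and \emph{$@$-swap}. Prefixing
both paths with a jump, consuming the left one and then commuting is how
the tableaux of~\cite{ACF25} work, and the same moves occur in~\cite{AF21}.
Our contribution is to express them as one invariant for whole paths. It
is modelled on the usual treatment of $\tup{\alpha}\varphi$ in dynamic
logic, by induction on $\alpha$ with $\varphi$ varying~\cite{HKT00}.

\paragraph{Organization.}
Section~\ref{sec:prelim} recalls the logic. Section~\ref{sec:axiom}
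presents the axiomatic systems and proves completeness.
Section~\ref{sec:dual}, on which that proof does not depend, explains why
duality is needed. Section~\ref{sec:final} contains closing remarks.

\section{Hybrid XPath with Data}\label{sec:prelim}

Fix disjoint countably infinite sets $\Prop$ and $\Nom$ of propositional
symbols and nominals. Fix also a set $\Mod$ of modal symbols and a nonempty
set $\Eq$ of equality symbols, both of any cardinality.

\begin{definition}[Syntax]
\emph{Paths} and \emph{formulas} are given by
\[
\alpha,\beta ::= \da \mid @_i \mid [\varphi] \mid \alpha\beta,
\qquad
\varphi,\psi ::= p \mid i \mid \neg\varphi \mid \varphi\wedge\psi
 \mid \tup{\alpha=_e\beta} \mid \tup{\alpha\neq_e\beta},
\]
with $\da\in\Mod$, $i\in\Nom$, $p\in\Prop$ and $e\in\Eq$. The other
connectives are defined as usual, with $\top:=p\vee\neg p$. For a fixed
$e_0\in\Eq$ we put
\[
\eps:=[\top],\quad
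\tup{\alpha}\varphi:=\tup{\alpha[\varphi]=_{e_0}\alpha[\varphi]},\quad
[\alpha]\varphi:=\neg\tup{\alpha}\neg\varphi,\quad
@_i\varphi:=\tup{@_i}\varphi.
\]
The symbol $*$ stands for any $=_e$ or $\neq_e$, and $\alpha\beta\gamma$
means $\alpha(\beta\gamma)$. A path of the form $@_i\beta$ is
\emph{anchored}. The letters $\delta,\delta'$ always denote anchored paths.
\end{definition}

Note that $@_i\varphi$ is itself a comparison between two anchored paths.

\begin{definition}[Models and Semantics]
A \emph{frame} is a nonempty set $M$ with an equivalence relation $\sim_e$
for each $e\in\Eq$ and a binary relation $R_\da$ for each $\da\in\Mod$. A
\emph{model} $\M$ is a frame together with maps $V:M\to2^{\Prop}$ and
$\no:\Nom\to M$. We write $m\go{\alpha}n$ for $\M,m,n\models\alpha$, and
define
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
m\go{\da}n & mR_\da n\\
m\go{@_i}n & n=\no(i)\\
m\go{[\varphi]}n & m=n\text{ and }\M,m\models\varphi\\
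m\go{\alpha\beta}n & m\go{\alpha}l\go{\beta}n\text{ for some }l\\[2pt]
\M,m\models p & p\in V(m)\\[2pt]
\M,m\models i & m=\no(i)\\
\M,m\models\tup{\alpha=_e\beta} &
  m\go{\alpha}n,\ m\go{\beta}l\text{ and }n\sim_e l\text{ for some }n,l\\
\M,m\models\tup{\alpha\neq_e\beta} &
  m\go{\alpha}n,\ m\go{\beta}l\text{ and }n\not\sim_e l\text{ for some }n,l,
\end{array}
\]
with the classical clauses for $\neg$ and $\wedge$. For a class
$\mathfrak C$ of models, $\Sigma\models_{\mathfrak C}\varphi$ means that
$\varphi$ is true at every node of a model in $\mathfrak C$ at which all of
$\Sigma$ is true.
\end{definition}

\section{Axiomatization}\label{sec:axiom}

We recall the systems of~\cite{AF21} and then prove them complete. All
axioms and rules are schemes; in particular, their nominals can be
instantiated freely, subject to the side conditions.

\subsection{The Basic Axiomatic System $\HXP$}

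The system $\HXP$ consists of the propositional tautologies, modus ponens,
and the axioms and rules of Table~\ref{tab:hxp}.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
\multicolumn{2}{l}{\bf Classical modal logic}\\
\midrule
\emph{K} & $[\alpha](\varphi\to\psi)\to([\alpha]\varphi\to[\alpha]\psi)$\\
\emph{Dual} & $\tup{\da}\varphi\lra\neg[\da]\neg\varphi$
  \quad(see Section~\ref{sec:dual})\\
\emph{Nec} & from $\vdash\varphi$ infer $\vdash[\alpha]\varphi$\\
\midrule
\multicolumn{2}{l}{{\bf Hybrid rules}
  ($j$ differs from $i$ and is not in $\varphi,\alpha,\beta,\theta$)}\\
\midrule
\emph{name} & from $\vdash@_j\varphi$ infer $\vdash\varphi$\\
\emph{paste} & from $\vdash@_i\tup{\da}j\wedge\tup{@_j\alpha*\beta}\to\theta$
  infer $\vdash\tup{@_i\da\alpha*\beta}\to\theta$\\
\midrule
\multicolumn{2}{l}{\bf Axioms for $@$}\\
\midrule
\emph{$@$-self-dual} & $\neg@_i\varphi\lra@_i\neg\varphi$\\
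\emph{$@$-intro} & $i\to(\varphi\lra@_i\varphi)$\\
\emph{$@$-refl} & $@_ii$\\
\emph{agree} & $\tup{@_j@_i\alpha*\beta}\lra\tup{@_i\alpha*\beta}$\\
\emph{back} & $\tup{\gamma@_i\alpha*\beta}\to\tup{@_i\alpha*\beta}$\\
\midrule
\multicolumn{2}{l}{\bf Axioms for paths and data}\\
\midrule
\emph{comp-assoc} &
  $\tup{(\alpha\beta)\gamma*\eta}\lra\tup{\alpha(\beta\gamma)*\eta}$\\
\emph{comp-neutral} &
  $\tup{\alpha\beta*\gamma}\lra\tup{\alpha\eps\beta*\gamma}$
  \quad($\alpha$ or $\beta$ may be absent)\\
\emph{equal} & $\tup{\eps=_e\eps}$\\
\emph{$@$-data} & $\neg\tup{@_i=_e@_j}\lra\tup{@_i\neq_e@_j}$\\
\emph{$\eps$-trans} &
  $\tup{\eps=_e\alpha}\wedge\tup{\eps=_e\beta}\to\tup{\alpha=_e\beta}$\\
\emph{$*$-comm} & $\tup{\alpha*\beta}\lra\tup{\beta*\alpha}$\\
\emph{$*$-test} &
  $\tup{[\varphi]\alpha*\beta}\lra\varphi\wedge\tup{\alpha*\beta}$\\
\emph{$@{*}$-dist} & $\tup{@_i\alpha*@_i\beta}\to@_i\tup{\alpha*\beta}$\\
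\emph{comp$*$-dist} &
  $\tup{\alpha}\tup{\beta*\gamma}\to\tup{\alpha\beta*\alpha\gamma}$\\
\midrule
\multicolumn{2}{l}{\bf Axioms not used in our proof}\\
\midrule
\emph{comp-dist} &
  $\tup{\alpha\beta}\varphi\lra\tup{\alpha}\tup{\beta}\varphi$\\
\emph{distinct} & $\neg\tup{\eps\neq_e\eps}$\\
\emph{subpath} & $\tup{\alpha\beta*\gamma}\to\tup{\alpha}\top$\\
\bottomrule
\end{tabular}
\caption{The system $\HXP$.}\label{tab:hxp}
\end{table}

By \emph{$*$-comm}, an axiom that acts on the left path of a comparison
also acts on the right one. We use this without comment.

\begin{proposition}\label{prop:derived}
The following hold in $\HXP$ and in its extensions, for anchored
$\delta,\delta'$.
\begin{center}
\begin{tabular}{ll}
\toprule
normal & $\vdash@_i(\varphi\to\psi)\to(@_i\varphi\to@_i\psi)$, and
  $\vdash\varphi$ implies $\vdash@_i\varphi$\\
dist & $\vdash@_i\tup{\alpha*\beta}\lra\tup{@_i\alpha*@_i\beta}$\\
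shift & $\vdash@_i\tup{\alpha*\delta}\lra\tup{@_i\alpha*\delta}$\\
rigid & $\vdash@_i\tup{\delta'*\delta}\lra\tup{\delta'*\delta}$;
  in particular $\vdash@_i@_j\varphi\lra@_j\varphi$\\
step & $\vdash\tup{\da}j\wedge@_j\tup{\gamma*\delta}\to\tup{\da\gamma*\delta}$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
By \emph{$@$-self-dual}, $\vdash[@_i]\varphi\lra@_i\varphi$, so
\emph{normal} follows from \emph{K} and \emph{Nec}. The two directions of
\emph{dist} are \emph{comp$*$-dist} and \emph{$@{*}$-dist}. Applying
\emph{agree} to the right path gives \emph{shift}, and applying it to both
paths gives \emph{rigid}.

For \emph{step}, let $\chi=\tup{\gamma*\delta}$. By \emph{$@$-intro},
$\vdash\neg\chi\to(\neg@_j\neg\chi\to\neg j)$. So \emph{Nec}, \emph{K} and
\emph{Dual} give
\[
\vdash\tup{\da}j\to\tup{\da}\chi\vee\tup{\da}@_j\neg\chi.
\]
In each disjunct, \emph{comp$*$-dist} moves $\da$ onto the two paths of a
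comparison, and \emph{back} erases it in front of an anchored path. Hence
the first disjunct implies $\tup{\da\gamma*\delta}$. The second implies
$@_j\neg\chi$, which contradicts $@_j\chi$ by \emph{$@$-self-dual}.
\end{proof}

\subsection{Extended Axiomatic Systems}

A formula is \emph{pure} if no propositional symbol occurs in it. Its truth
at a node depends only on the frame and on the nodes that its nominals
denote.

\begin{definition}[Pure Axioms and Existential Saturation Rules]
A \emph{pure axiom} is a pure formula $\varphi(\bar\imath)$, where
$\bar\imath$ lists its nominals. An \emph{existential saturation rule} is
given by a pure formula $\varphi(\bar\imath,\bar\jmath)$, its \emph{head},
whose nominals are divided into two lists. It reads
\[
\text{from }\vdash\varphi(\bar\imath,\bar\jmath)\to\psi
\text{ infer }\vdash\psi,
\]
where the nominals $\bar\jmath$ are distinct and occur neither in
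$\bar\imath$ nor in $\psi$. We write $\HXP+\Pi+\Rho$ for $\HXP$ with a set
$\Pi$ of pure axioms and a set $\Rho$ of such rules added.
\end{definition}

\begin{definition}[Frame Conditions]
A frame satisfies $\FC(\Pi)\wedge\FC(\Rho)$ if the following holds for each
axiom of $\Pi$ and each head of a rule of $\Rho$, written
$\varphi(\bar\imath,\bar\jmath)$ with $\bar\jmath$ empty for axioms. For all
nodes $m,\bar u$ there are nodes $\bar v$ such that $\varphi$ is true at $m$
when $\bar\imath,\bar\jmath$ denote $\bar u,\bar v$.
\end{definition}

In~\cite{AF21} these same conditions are written as first-order sentences,
through the standard translation.

\subsection{Completeness}

From now on $\vdash$ refers to a fixed system $\HXP+\Pi+\Rho$. We write
$\Sigma\vdash\varphi$ if $\vdash\bigwedge\Sigma'\to\varphi$ for some finite
$\Sigma'\subseteq\Sigma$, and call $\Sigma$ \emph{consistent} if
$\Sigma\nvdash\bot$. By propositional logic, every consistent set extends
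to a maximal consistent set (MCS). The MCSs are the sets that contain all
theorems, are closed under modus ponens, and contain exactly one of
$\varphi,\neg\varphi$ for each $\varphi$.

We begin by using the three kinds of rule with side conditions, all in the
same way.

\begin{lemma}[Witness Lemma]\label{lem:witness}
Every consistent set $\Sigma$ extends, in a language with more nominals, to
an MCS $\Gamma$ that contains:
\begin{itemize}
\item[\rm(W1)] some nominal $j$;
\item[\rm(W2)] for each formula $\tup{@_i\da\gamma*\delta}$, the implication
  $\tup{@_i\da\gamma*\delta}\to@_i\tup{\da}j\wedge\tup{@_j\gamma*\delta}$,
  for some $j$;
\item[\rm(W3)] for each rule of $\Rho$, with head $\varphi$, and all
  nominals $k,\bar\imath$, the formula $@_k\varphi(\bar\imath,\bar\jmath)$,
  for some $\bar\jmath$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa$ be the number of formulas, and add $\kappa$ new nominals. The
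set $\Sigma$ stays consistent, because the new nominals in a derivation can
be renamed to distinct old ones that the derivation does not use.

In the enlarged language, (W1)--(W3) make at most $\kappa$ demands. List
them in a sequence of length at most $\kappa$. Meet each in turn by adding
to $\Sigma$ a formula $\chi$ of the required form. For its \emph{witnesses}
$j$ or $\bar\jmath$, take distinct new nominals that occur neither in the
demand nor in a formula added earlier; this excludes fewer than $\kappa$
nominals. We claim that
\[
\text{if }\vdash\chi\to\psi\text{ and no witness of $\chi$ occurs in $\psi$,
then }\vdash\psi.
\]

(W1) From $\vdash j\to\psi$ we get $\vdash@_j\psi$ by \emph{normal} and
\emph{$@$-refl}. Apply \emph{name}.

(W2) Write $\chi$ as $A\to B$. Then $\vdash\neg A\to\psi$ and
$\vdash B\to\psi$. The rule \emph{paste} turns the latter into
$\vdash A\to\psi$, so $\vdash\psi$.

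(W3) Write $\varphi$ for $\varphi(\bar\imath,\bar\jmath)$, and take a
nominal $l$ not in $\chi,\psi$. By \emph{normal} and \emph{rigid},
$\vdash@_k\varphi\to@_l\psi$. By \emph{$@$-intro},
$\vdash\varphi\to(k\to@_l\psi)$, so the rule with head $\varphi$ gives
$\vdash k\to@_l\psi$. Then $\vdash@_k@_l\psi$ by \emph{normal} and
\emph{$@$-refl}. Apply \emph{rigid} and \emph{name}.

Now let $\psi$ be the negation of a finite conjunction of formulas present
before $\chi$ is added. The claim shows that adding $\chi$ preserves
consistency, and so do unions of chains. Let $\Gamma$ be an MCS extending
the resulting set.
\end{proof}

Fix such a $\Gamma$, and put
\[
\Gamma_i=\{\varphi\mid@_i\varphi\in\Gamma\},\qquad
M=\{\Gamma_i\mid i\text{ a nominal}\}.
\]
Each $\Gamma_i$ is an MCS, by \emph{normal} and \emph{$@$-self-dual}. Also
$\Gamma\in M$, by (W1) and \emph{$@$-intro}. For $\Delta\in M$ we have
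\begin{gather}
@_j\varphi\in\Delta\quad\text{iff}\quad\varphi\in\Gamma_j,
  \label{eq:at}\\
j\in\Delta\quad\text{iff}\quad\Delta=\Gamma_j,
  \label{eq:nom}\\
\tup{\alpha*@_j\beta}\in\Gamma_i\quad\text{iff}\quad
\tup{@_i\alpha*@_j\beta}\in\Gamma\quad\text{iff}\quad
\tup{\beta*@_i\alpha}\in\Gamma_j.
  \label{eq:swap}
\end{gather}
Indeed, \eqref{eq:at} is \emph{rigid}, and \eqref{eq:swap} is \emph{shift}
with \emph{$*$-comm}. For \eqref{eq:nom}, if $j\in\Delta$ then
$\Delta=\Gamma_j$ by \emph{$@$-intro} and \eqref{eq:at}; the converse is
\emph{$@$-refl}.

\begin{definition}[Extracted Model]
The model $\M_\Gamma$ has domain $M$, with $\no(i)=\Gamma_i$,
$V(\Delta)=\Delta\cap\Prop$, and
\[
R_\da=\{(\Gamma_i,\Gamma_j)\mid\tup{\da}j\in\Gamma_i\},\qquad
\Gamma_i\sim_e\Gamma_j\ \text{ iff }\ \tup{@_i\eps=_e@_j\eps}\in\Gamma.
\]
\end{definition}

\begin{proposition}\label{prop:data}
Each $\sim_e$ is a well-defined equivalence relation. Moreover,
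$\tup{\eps=_e@_i\eps}\in\Gamma_j$ iff $\Gamma_i\sim_e\Gamma_j$, and
$\tup{\eps\neq_e@_i\eps}\in\Gamma_j$ iff $\Gamma_i\not\sim_e\Gamma_j$.
\end{proposition}

\begin{proof}
By \eqref{eq:swap}, the defining condition is equivalent both to
$\tup{\eps=_e@_j\eps}\in\Gamma_i$ and to $\tup{\eps=_e@_i\eps}\in\Gamma_j$.
So it depends on $i$ only through $\Gamma_i$, it depends on $j$ only through
$\Gamma_j$, and it is symmetric. Reflexivity follows by \emph{dist} from the
axiom \emph{equal} in $\Gamma_i$. If $\Gamma_i\sim_e\Gamma_j$ and
$\Gamma_i\sim_e\Gamma_k$, then $\tup{@_j\eps=_e@_k\eps}\in\Gamma_i$ by
\emph{$\eps$-trans}, so $\Gamma_j\sim_e\Gamma_k$ by \emph{rigid}. Finally,
$\tup{\eps\neq_e@_i\eps}\in\Gamma_j$ iff
$\tup{@_i\eps\neq_e@_j\eps}\in\Gamma$ by \eqref{eq:swap}. By
\emph{comp-neutral} and \emph{$@$-data}, this says that
$\Gamma_i\not\sim_e\Gamma_j$.
\end{proof}

We come to the central step. In (P) below, the induction is on $\alpha$
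alone; it never looks inside $\gamma$ or $\delta$.

\begin{lemma}[Truth Lemma]\label{lem:truth}
For every formula $\varphi$, every path $\alpha$ and every $\Delta\in M$:
\begin{itemize}
\item[\rm(N)] $\varphi\in\Delta$ iff $\M_\Gamma,\Delta\models\varphi$;
\item[\rm(P)] for all $*$, all paths $\gamma$ and all anchored $\delta$,
\[
\tup{\alpha\gamma*\delta}\in\Delta\quad\text{iff}\quad
\tup{\gamma*\delta}\in\Delta'\text{ for some $\Delta'$ with }
\Delta\go{\alpha}\Delta'.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use simultaneous structural induction on $\alpha$ and $\varphi$.

\smallskip\noindent -- $\alpha=\da$: Let $\Delta=\Gamma_i$. If
$\tup{\da\gamma*\delta}\in\Gamma_i$, then
$\tup{@_i\da\gamma*\delta}\in\Gamma$ by \emph{shift}. By (W2) and
\emph{shift}, some $j$ has $\tup{\da}j\in\Gamma_i$ and
$\tup{\gamma*\delta}\in\Gamma_j$. Conversely, for any such $j$ we get
$\tup{\da\gamma*\delta}\in\Gamma_i$ from \eqref{eq:at} and \emph{step}.

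\smallskip\noindent -- $\alpha=@_j$: By \emph{shift} and \eqref{eq:at},
$\tup{@_j\gamma*\delta}\in\Delta$ iff $@_j\tup{\gamma*\delta}\in\Delta$ iff
$\tup{\gamma*\delta}\in\Gamma_j$.

\smallskip\noindent -- $\alpha=[\psi]$: By \emph{$*$-test},
$\tup{[\psi]\gamma*\delta}\in\Delta$ iff $\psi\in\Delta$ and
$\tup{\gamma*\delta}\in\Delta$. Apply (N) to $\psi$.

\smallskip\noindent -- $\alpha=\alpha_1\alpha_2$: Use \emph{comp-assoc},
then (P) for $\alpha_1$ with tail $\alpha_2\gamma$, and then (P) for
$\alpha_2$ with tail $\gamma$.

\smallskip\noindent -- $\varphi=p$ holds by definition, and $\varphi=j$ is
\eqref{eq:nom}. The Boolean cases follow from the induction hypothesis,
since $\Delta$ is an MCS.

\smallskip\noindent -- $\varphi=\tup{\alpha*\beta}$: Let $\Delta=\Gamma_i$.
By \emph{comp-neutral} and \emph{dist}, $\varphi\in\Gamma_i$ iff
$\tup{@_i\alpha\eps*@_i\beta\eps}\in\Gamma$. This is equivalent, in turn, to
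each of the following:
\begin{align*}
&\tup{\alpha\eps*@_i\beta\eps}\in\Gamma_i
  &&\text{by \eqref{eq:swap}}\\
&\exists j:\ \Gamma_i\go{\alpha}\Gamma_j\text{ and }
  \tup{\eps*@_i\beta\eps}\in\Gamma_j
  &&\text{by (P) for $\alpha$}\\
&\exists j:\ \Gamma_i\go{\alpha}\Gamma_j\text{ and }
  \tup{\beta\eps*@_j\eps}\in\Gamma_i
  &&\text{by \eqref{eq:swap}}\\
&\exists j,k:\ \Gamma_i\go{\alpha}\Gamma_j,\ \Gamma_i\go{\beta}\Gamma_k
  \text{ and }\tup{\eps*@_j\eps}\in\Gamma_k
  &&\text{by (P) for $\beta$.}
\end{align*}
By Proposition~\ref{prop:data}, the last line says that
$\M_\Gamma,\Gamma_i\models\tup{\alpha*\beta}$.
\end{proof}

The theorem of Areces and Fervari follows.

\begin{theorem}[Strong Completeness]\label{th:complete}
Let $\Pi$ be any set of pure axioms, $\Rho$ any set of existential
saturation rules, and $\mathfrak C$ the class of models whose frames satisfy
$\FC(\Pi)\wedge\FC(\Rho)$. If $\Sigma\models_{\mathfrak C}\theta$, then
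$\Sigma\vdash\theta$ in $\HXP+\Pi+\Rho$.
\end{theorem}

\begin{proof}
Suppose $\Sigma\nvdash\theta$. Apply Lemma~\ref{lem:witness} to the
consistent set $\Sigma\cup\{\neg\theta\}$ to obtain $\Gamma$. By the Truth
Lemma, $\M_\Gamma,\Gamma\models\Sigma\cup\{\neg\theta\}$.

It remains to check the frame conditions. Let $\varphi$ be an axiom of $\Pi$
or the head of a rule of $\Rho$. Any nodes $m,\bar u$ are named by some
nominals $k,\bar\imath$. Then $m=\Gamma_k$ contains an instance
$\varphi(\bar\imath,\bar\jmath)$: for an axiom because it is a theorem, and
for a rule by (W3). By the Truth Lemma this instance is true at $m$, so the
nodes named by $\bar\jmath$ serve as $\bar v$. Forgetting the new nominals,
we obtain $\Sigma\not\models_{\mathfrak C}\theta$.
\end{proof}

\begin{corollary}
The axioms \emph{comp-dist}, \emph{distinct} and \emph{subpath} are
derivable from the rest of $\HXP$.
\end{corollary}

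\begin{proof}
They are true in all models, and the proof of Theorem~\ref{th:complete}
applies unchanged to the system without them.
\end{proof}

\section{A Note on Duality}\label{sec:dual}

We used \emph{Dual} only to derive \emph{step}. Thomason~\cite{Tho18} showed
that this axiom cannot be omitted from basic modal logic when the diamond is
primitive. A construction in the same spirit shows that the other axioms and
rules of $\HXP$ do not make up for it.

\begin{proposition}
Without \emph{Dual}, the valid formula $\neg[\da]\neg p\to\tup{\da}p$ is not
derivable in $\HXP$.
\end{proposition}

\begin{proof}
Given a model, we evaluate expressions at pairs $(m,b)$ with $b\in\{0,1\}$.
\begin{itemize}
\item From $(m,b)$, the path $\da$ leads to each $(n,1)$ with $mR_\da n$,
  and $@_i$ leads to $(\no(i),0)$.
\item At $(m,b)$, the symbol $p$ holds iff $b=0$ and $p\in V(m)$; the
  nominal $i$ holds iff $m=\no(i)$; and $\neg\varphi$ holds iff $\varphi$
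  fails at $(m,0)$.
\item The remaining clauses are the usual ones, with $\sim_e$ comparing
  first coordinates.
\end{itemize}
Call a formula \emph{good} if it holds at every pair $(m,0)$ of every model.
We show that all theorems derived without \emph{Dual} are good.

At pairs $(m,0)$ the connectives are classical, which settles the
tautologies and modus ponens. At every pair, $\top$ holds, $\eps$ is the
identity, and $\tup{\alpha}\varphi$ says that $\varphi$ holds at an
$\alpha$-successor. In particular, $@_i\varphi$ says that $\varphi$ holds at
$(\no(i),0)$. Hence the axioms in the last three groups of
Table~\ref{tab:hxp} are good, for the same reasons that they are valid.
Next, $[\alpha]\varphi$ holds at $(m,0)$ iff $\varphi$ holds at $(n,0)$ for
every $\alpha$-successor $(n,b)$ of $(m,0)$. So \emph{K} is good and
\emph{Nec} preserves goodness. So does \emph{name}, since $j$ can be
reassigned to any node.

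For \emph{paste}, a simultaneous structural induction gives two facts. A
formula that holds at $(m,1)$ holds at $(m,0)$; and a path that leads from
$(m,1)$ to $(n,b)$ leads from $(m,0)$ to $(n,b)$ or to $(n,0)$. Now suppose
that $\tup{@_i\da\alpha*\beta}$ holds and $\theta$ fails at $(m,0)$, and that
the witnessing $\da$-step ends at $(n,1)$. Reassign $j$ to $n$. Then
$@_i\tup{\da}j$ holds at $(m,0)$, so does $\tup{@_j\alpha*\beta}$ by the
second fact, and $\theta$ still fails. Thus \emph{paste} preserves goodness.

Finally, $\tup{\da}p$ holds nowhere, while $\neg[\da]\neg p$ holds at
$(m,0)$ whenever $mR_\da n$ and $p\in V(n)$. So the formula in the statement
is not good.
\end{proof}

Since \emph{Dual} is valid, any complete version of the system must derive
it. Listing it therefore takes nothing away from
Theorem~\ref{th:complete}.

\section{Discussion}\label{sec:final}

We proved strong completeness for all the systems $\HXP+\Pi+\Rho$ from two
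main lemmas. The Witness Lemma is the only place where the rules with side
conditions are used. The Truth Lemma rests on the fact that an anchored path
reaches the same nodes from every starting point, so one side of a
comparison can be left untouched while the other is traversed. As
in~\cite{AF21}, completeness for models with concrete data follows by taking
the $\sim_e$-class of a node as its value in the field $e$.

The invariant (P) should also be convenient for richer path languages, since
a new path constructor adds one case to (P) and leaves the comparison case
unchanged. We have not determined whether the axioms that our proof uses are
independent.

\end{document}
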